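\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\vt}{\vartheta}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Av}{Av}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{The Range of Local Energy Optimality of $\D_n^+$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study for which $c>0$ the $2$-periodic set $\D_n^+$ locally minimizes the energy of the Gaussian potential $f_c(r)=e^{-cr}$ among periodic sets of the same point density. For every odd $n\geq13$ we give the complete answer: this happens exactly for $c>c_n$, where $c_n$ is a zero of an explicit theta series and lies just below $(n-1)/2$. For $n=9$ and $n=11$ we prove local optimality for all $c\geq(n-1)/2$ and for all sufficiently small $c$. In these results the neighborhood does not depend on the period. Among $2$-periodic sets, $\D_9^+$ and $\D_{11}^+$ are shown to be locally optimal for every $c>0$.
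\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Mutually repelling particles, kept at a fixed density, often settle into periodic patterns. Numerical descent readily produces candidates for such ground states. Certifying a candidate is much harder, even locally, because a nearby competitor may have an arbitrarily large period.

Following Cohn and Kumar \cite{CK}, a configuration is called \emph{universally optimal} if it minimizes energy for all the potentials $f_c(r)=e^{-cr}$, $c>0$, of the squared distance $r$. The lattices $\mathsf E_8$ and $\Lambda_{24}$ have this property \cite{CKMRV}, and a proof for the hexagonal lattice appears in the recent preprint \cite{OAI}. Local optimality among lattices has been studied by Sarnak and Str\"ombergsson \cite{SS} and more recently in \cite{HMTVZ,JVZ}. Less is known among periodic sets. The criterion proposed in \cite{CS12} was later the subject of an erratum (see the account in \cite{Leb}), and Lebl\'e \cite{Leb} proved local optimality of the hexagonal lattice by Fourier analysis of the perturbations.

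Among non-lattice sets the outstanding candidate is $\D_9^+$, which may be universally optimal according to the experiments of Cohn, Kumar and Sch\"urmann \cite{CKS}. The main theorem of Coulangeon and Sch\"urmann \cite[Theorem 8.1]{CS18} states that $\D_n^+$, for odd $n\geq9$, is locally $f_c$-optimal once $c$ exceeds some unspecified constant. They ask for an explicit constant, with the aim of reaching small $c$ by duality when $n=9$. We know of no later progress on these questions. Moreover, their evaluation of the translational part of the Hessian is not correct (Remark~\ref{rem:gap}), so that the case of large $c$ also needs a new argument.

In this paper we find the best possible constant in all but two odd dimensions $n\geq9$. For odd $n\geq13$ we show that $\D_n^+$ is locally $f_c$-optimal \emph{if and only if} $c>c_n$, where $c_n$ is a zero of an explicit theta series and $c_n=\frac{n-1}2-O(n^3e^{-n})$. The dimensions $9$ and $11$ behave differently. There we prove local optimality for $c\geq\frac{n-1}2$ and also for all sufficiently small $c$, and among $2$-periodic sets for every $c>0$. Our neighborhoods are independent of the period. These results are gathered in Theorem~\ref{thm:final}. For $n=9,11$ and arbitrary periods, a compact interval of values of $c$ remains undecided.

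\medskip

Section~\ref{sec:prelim} fixes notation and reviews theta constants. In Section~\ref{sec:energy} we expand the energy as in \cite{CS18}. In Section~\ref{sec:waves} we decompose perturbations into waves. This is the classical method of lattice dynamics \cite{BH}, and the way it yields uniform neighborhoods follows \cite{Leb}. Section~\ref{sec:hessian} contains the estimates for the Hessian. Section~\ref{sec:conclusion} assembles them and describes what is left open.

\section{Preliminaries on $\D_n^+$}\label{sec:prelim}

Throughout, $n\geq9$ is odd, $q=e^{-c}$ and $\beta=\pi^2/c$. In a sum over vectors $w$ we abbreviate $r=\norm w^2$. For a real symmetric matrix $A$ and $a\in\C^n$ we put $A[a]=\bar a^tAa$. We write $A\succeq B$ if $A-B$ is positive semidefinite, and scalars stand for multiples of the identity. Finally, $x_+=\max(x,0)$.

\subsection*{Differences and symmetries}

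Let $\D_n$ be the lattice of integral vectors with even coordinate sum, let $v=(\frac12,\dots,\frac12)$, and let
\[
\Lambda=\D_n^+=\D_n\cup(v+\D_n).
\]
The dual lattice $\D_n^*$ is the union of the four cosets $\D_n$, $e_1+\D_n$ and $\pm v+\D_n$. For $x\in\Lambda$ the set $\Lambda-x$ is $\Lambda$ or $-\Lambda$. Averaging over $x$ therefore gives a difference $w$ the weight $\nu(w)=1$ on $\D_n$ and $\nu(w)=\frac12$ on $v+\Z^n$. We set
\[
\langle F\rangle=\sum_w\nu(w)F(w)q^r .
\]

The group $G$ of permutations and even sign changes preserves each of the four cosets. On a $G$-orbit, monomials of degree $1$ or $3$ have mean zero and $ww^t$ has mean $r/n$. By Maclaurin's inequality, $w_1^2\cdots w_l^2$ has mean at most $(r/n)^l$. Since $x\mapsto v-x$ also preserves $\Lambda$, every signed permutation is the linear part of an isometry of $\Lambda$.

\subsection*{Review on theta constants}

Let
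\[
\vt_2=\sum_{j\in\Z+1/2}q^{j^2},\qquad \vt_3=\sum_{j\in\Z}q^{j^2},\qquad \vt_4=\sum_{j\in\Z}(-1)^jq^{j^2},\qquad \mu_i=q\frac{d}{dq}\log\vt_i .
\]
Separating coordinates gives
\begin{equation}\label{eq:moments}
\langle w_1^2\cdots w_l^2\rangle=\tfrac12\sum_{i=2}^4\vt_i^n\mu_i^l,\qquad
\langle w_1^4-3w_1^2w_2^2\rangle=\tfrac12\sum_{i=2}^4\vt_i^n\Bigl(q\frac{d\mu_i}{dq}-2\mu_i^2\Bigr),
\end{equation}
where $i=2$ accounts for the half-integral vectors. We use Jacobi's identities
\[
4(\mu_2-\mu_3)=\vt_4^4,\quad 4(\mu_3-\mu_4)=\vt_2^4,\quad 4(\mu_2-\mu_4)=\vt_3^4=\vt_2^4+\vt_4^4,
\]
and Halphen's equations $q\,d\mu_i/dq-2\mu_i^2=-2(\mu_i-\mu_j)(\mu_i-\mu_l)$ for $\{i,j,l\}=\{2,3,4\}$; see \cite{Hal} and \cite[Chapter 21]{WW}. They give
\begin{equation}\label{eq:xi}
\xi:=\langle w_1^4-3w_1^2w_2^2\rangle=\tfrac1{16}(\vt_2\vt_3\vt_4)^4\bigl(\vt_3^{n-4}-\vt_2^{n-4}-\vt_4^{n-4}\bigr)>0,
\end{equation}
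the sign coming from $n-4>4$. The product formula for $\vt_4$ shows that $\mu_4<0$. Hence $\sqrt c\,\vt_2(e^{-c})=\sqrt\pi\,\vt_4(e^{-\beta})$ has negative derivative in $c$, that is,
\begin{equation}\label{eq:mu2}
2c\mu_2>1\qquad\text{for all }c>0.
\end{equation}

Distant shells are handled by Rankin's trick. If $q\leq q_0/e$, and if $\psi>0$ satisfies $\psi'\leq\psi$ on $[r_0,\infty)$, then $\psi(r)(q/q_0)^r$ is nonincreasing there, so
\begin{equation}\label{eq:tail}
\sum_{w\in\D_n,\ r\geq r_0}\psi(r)q^r\leq\psi(r_0)\Bigl(\frac q{q_0}\Bigr)^{r_0}\frac{\vt_3(q_0)^n+1}2 .
\end{equation}
For $q_0=\frac14$ the last factor is below $21$, $47$, $105$ when $n=9,11,13$. For $q_0=2/n$ it is below $28$, because $\vt_3(q_0)\leq e^{2q_0}$.

\section{Energy of perturbed sets}\label{sec:energy}

Let $L\subseteq\D_n$ be a sublattice of finite index, $u\colon\Lambda\to\R^n$ an $L$-periodic map, and $H$ a symmetric matrix of trace zero. Up to isometry, the sets $\{e^{H/2}(x+u(x)):x\in\Lambda\}$ describe the periodic sets of the same density near $\Lambda$, as in \cite[Section 3]{CS18}. With $\delta=u(x+w)-u(x)$, and with $\Av$ the mean over $x\in\Lambda/L$, their $f_c$-energy is
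\[
E(H,u)=\Av\sum_{0\neq w\in\Lambda-x}\exp\bigl(-c\,e^H[w+\delta]\bigr).
\]

\begin{defn}
The set $\Lambda$ is \emph{locally $f_c$-optimal} if $(0,0)$ is a local minimum of $E$ for every $L$. It is so \emph{among $2$-periodic sets} if this holds for $L=\D_n$. It is \emph{uniformly} locally $f_c$-optimal if there is an $\varepsilon>0$, independent of $L$, such that $E(H,u)>E(0,0)$ whenever $\norm H\leq\varepsilon$ and $\sup\norm u\leq\varepsilon$, unless $H=0$ and $u$ is constant.
\end{defn}

The function that will determine the threshold is
\[
K_n(c)=\langle(2cw_1^2-1)w_2^2\rangle=\tfrac12\sum_{i=2}^4\vt_i^n\mu_i(2c\mu_i-1).
\]
We also put
\[
T(u)=\Av\sum_{w\in\Lambda-x}\bigl(2c|w\cdot\delta|^2-\norm\delta^2\bigr)q^r,\qquad
N(u)=\Av\sum_{w\in\Lambda-x}\norm\delta^2q^{r/2},
\]
\[
U(H)=\tfrac12K_n(c)\Tr H^2+\tfrac12c\,\xi\sum_ih_{ii}^2 .
\]

\begin{lemma}\label{lem:taylor}
For small $\varepsilon$ and $\norm H,\sup\norm u\leq\varepsilon$ one has
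\[
E(H,u)-E(0,0)=cT(u)+cU(H)+O\bigl(\varepsilon(\norm H^2+N(u))\bigr),
\]
with constants depending only on $n$ and $c$.
\end{lemma}

\begin{proof}
Expand each summand in $(H,\delta)$. Near the origin its third derivatives are $O(q^{r/2})$, which gives the error term. The term $-c\langle H[w]\rangle$ vanishes because $\Tr H=0$.

The terms linear in $\delta$, including the mixed ones, have the form $\Av\sum_w\varphi(w)\cdot\delta\,q^r$ with $\varphi$ an odd polynomial map of degree at most $3$. Exchanging $x$ and $x+w$ turns this into $-2\Av u(x)\cdot\sum_w\varphi(w)q^r$, which is zero.

There remain $cT(u)$ and $\frac c2\langle cH[w]^2-H^2[w]\rangle$. The latter equals $cU(H)$, since $\langle H[w]^2\rangle=2\langle w_1^2w_2^2\rangle\Tr H^2+\xi\sum h_{ii}^2$ and $\langle H^2[w]\rangle=\langle w_1^2\rangle\Tr H^2$.
\end{proof}

\section{Expressing translational terms by waves}\label{sec:waves}

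For $k\in\R^n$ and $p,m\in\C^n$, consider the \emph{wave}
\[
u(x)=(p+m)e^{2\pi ik\cdot x}\ \text{ on }\D_n,\qquad u(x)=(p-m)e^{2\pi ik\cdot x}\ \text{ on }v+\D_n .
\]
For a wave, $\Av$ is simply the mean over these two cosets. An $L$-periodic map is a sum of waves, one for each $k\in L^*/\D_n^*$, and these are orthogonal for the Hermitian forms $T$ and $N$. We write
\[
s_i=\sin^2\pi k_i,\qquad \Sigma=\sum_is_i,\qquad P=\sum_{i<l}s_is_l,\qquad Z_i=2\sqrt{s_i(1-s_i)} .
\]
Both forms are invariant under the isometries of $\Lambda$, and a wave with vector $k$ is also a wave with any vector in $k+\D_n^*$. As $k\mapsto v-k$ replaces $\Sigma$ by $n-\Sigma$, we may restrict $k$ to
\[
\mathcal F=\{k\in[0,\tfrac12]^n:\Sigma\leq n/2\}.
\]

Put $p'=(p-i^nm)/\sqrt2$ and $m'=(p+i^nm)/\sqrt2$. Then $\norm{p'}^2+\norm{m'}^2=\norm p^2+\norm m^2$, and in each coordinate any two of $p,m,p',m'$ determine the others. Let $\phi_l=2\pi k_lw_l$ and $\phi=\sum\phi_l$. For rapidly decreasing real symmetric matrices $W(w)=W(-w)$, substituting the wave gives
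\begin{equation}\label{eq:wave}
\tfrac12\Av\sum_wW(w)[\delta]=(A-B)[p]+(A+B)[m]\pm\bigl(B'[p']-B'[m']\bigr),
\end{equation}
where
\[
A=\sum_{\D_n}(1-\cos\phi)W+\sum_{v+\D_n}W,\qquad B=\sum_{v+\D_n}W\cos\phi,\qquad B'=\sum_{v+\D_n}W\sin\phi .
\]
The form $T$ corresponds to $W=(2cww^t-1)q^r$. To evaluate these sums we average over even sign changes. For $i\neq l$ this has the following effect, with signs depending only on $n$:
\begin{equation}\label{eq:avg}
\begin{aligned}
\cos\phi&\to\prod_j\cos\phi_j,& w_iw_l\cos\phi&\to-w_iw_l\sin\phi_i\sin\phi_l\prod_{j\neq i,l}\cos\phi_j,\\
\sin\phi&\to\pm\prod_j\sin\phi_j,\quad& w_iw_l\sin\phi&\to\pm w_iw_l\cos\phi_i\cos\phi_l\prod_{j\neq i,l}\sin\phi_j .
\end{aligned}
\end{equation}
In the case of $T$, the roots $\pm e_i\pm e_l$ thus contribute $q^2A_0$ to $A$, where
\begin{equation}\label{eq:roots}
A_0=8(2c-n+1)\Sigma+16P+8c\bigl(\diag(d_i)+ZZ^t\bigr),\qquad d_i=2s_i(n-4-2\Sigma+4s_i).
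\end{equation}

For $k\in\mathcal F$ and $w_l\in\frac12\Z$ we have
\begin{equation}\label{eq:trig}
|\sin\phi_l|\leq2|w_l|\sqrt{s_l},\qquad 2w_l^2s_l-\tfrac83w_l^4s_l^2\leq1-\cos\phi_l\leq4w_l^2s_l ,
\end{equation}
and the last constant $4$ may be replaced by $2$ if $w_l\in\Z$. To see this, note that $h=1-\cos\pi k_l$ lies in $[s_l/2,s_l]$. The upper bounds follow from $|\sin jx|\leq j|\sin x|$ for integers $j\geq0$. The lower bound is Taylor's formula at $1$ for the Chebyshev polynomial of degree $j=2|w_l|$, evaluated at $1-h$; its second derivative is at most $j^4/3$. We also note that for integers $j\geq0$
\begin{equation}\label{eq:P}
P\geq\tfrac12\Sigma(\Sigma-1),\qquad P\geq j\Sigma-\tfrac12j(j+1).
\end{equation}
The second inequality is affine in each $s_i$ and is clear on $\{0,1\}^n$.

\begin{defn}
Let $\mathcal D=\frac{2\Sigma}n\norm p^2+\norm m^2$. We call $\Lambda$ \emph{stable at $c$} if there is an $\eta>0$ with $T\geq\eta\mathcal D$ for all waves with $k\in\mathcal F$.
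\end{defn}

\begin{lemma}\label{lem:D}
For $\psi\geq0$ and a wave with $k\in\mathcal F$,
\[
\Av\sum_w\psi(r)\norm\delta^2\leq\Bigl(2\sum_{\D_n}r\psi(r)+4.5\sum_{v+\D_n}r\psi(r)\Bigr)\mathcal D .
\]
\end{lemma}

\begin{proof}
Use \eqref{eq:wave} with $W=\psi(r)$. By \eqref{eq:trig}, the orbit mean of $1-\prod\cos\phi_l\leq\sum(1-\cos\phi_l)$ is at most $2r\Sigma/n$ for integral $w$ and $4r\Sigma/n$ for half-integral $w$. In the second case we also have $1+\prod\cos\phi_l\leq2r$, and $\prod|\sin\phi_l|\leq\frac1n\sum\sin^2\phi_l$ has mean at most $4r\Sigma/n^2$. Since $2\Sigma\leq n$, we obtain the constants $2$ and $4+4/n$.
\end{proof}

\begin{proposition}\label{prop:criterion}
If $\Lambda$ is stable at $c$ and $K_n(c)>0$, then $\Lambda$ is uniformly locally $f_c$-optimal.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:D} gives an $\eta'>0$ with $T\geq\eta'N$ for $k\in\mathcal F$. By symmetry and orthogonality this holds for every periodic $u$. The form $U$ is positive definite by \eqref{eq:xi}. Now apply Lemma~\ref{lem:taylor}.
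\end{proof}

For small $c$ we need a dual expression. For $y\in k+\D_n^*$ let $a_y$ be $p$, $m$, $p'$ or $m'$, according as $y-k$ lies in $\D_n$, $e_1+\D_n$, $-v+\D_n$ or $v+\D_n$.

\begin{lemma}\label{lem:dual}
Let $\lambda=\sum_w\nu(w)w_1^2e^{-\beta r}$. Up to a positive factor depending only on $n$ and $c$, the value of $T$ on a wave is
\begin{equation}\label{eq:dual}
\sum_{y\in k+\D_n^*}|y\cdot a_y|^2e^{-\beta\norm y^2}-\lambda\bigl(\norm p^2+\norm m^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The matrix $W(w)$ is the Hessian of $e^{-c\norm w^2}/2c$, so its Fourier transform is a negative multiple of $yy^te^{-\beta\norm y^2}$. Expand $W[u(x+w)-u(x)]$. The square terms sum to a constant times $\norm p^2+\norm m^2$. By Poisson summation over $\D_n$ and $\pm v+\D_n$, the cross terms give a positive multiple of
\[
\sum_{g\in\D_n^*}\Bigl|(k+g)\cdot\tfrac12\bigl(p+m+e^{-2\pi ig\cdot v}(p-m)\bigr)\Bigr|^2e^{-\beta\norm{k+g}^2}.
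\]
This is the sum in \eqref{eq:dual}. The constant is found from the fact that $T=0$ when $k=0$ and $m=0$.
\end{proof}

\section{The Hessian of $\D_n^+$}\label{sec:hessian}

\subsection{Translational terms for $n\geq13$}

Assume $n\geq13$ and $c\geq n/2-1$. In this range the roots dominate. For the other vectors we write
\[
[F]_0=\sum_{w\in\D_n,\ r\geq4}F(w)q^{r-2},\qquad [F]_1=\tfrac12\sum_{w\in v+\Z^n}F(w)q^{r-2},\qquad [F]=[F]_0+[F]_1,
\]
and $a_l=[w_1^2\cdots w_l^2]_0$, $b_l=[w_1^2\cdots w_l^2]_1$ for $0\leq l\leq3$. Put $\tau=\frac74n^4q^2$. From \eqref{eq:tail} with $q_0=2/n$ we get
\[
a_l\leq(4/n)^l\tau,\qquad [w_1^4]_0\leq16\tau/n,\qquad [(r-2)w_1^2w_2^2]_0\leq32\tau/n^2 .
\]
The half-integral sums factor over the coordinates, and $q^2\leq e^{-11}$ gives
\begin{gather*}
b_0\leq1.001\cdot2^{n-1}q^{n/4-2},\qquad b_l=b_0\mu_2^l,\qquad \mu_2\leq0.2501,\\
[w_1^4]_1\leq0.0626\,b_0,\qquad [(r-2)w_1^2w_2^2]_1\leq(0.251n-2)b_2 .
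\end{gather*}
Insert these bounds into the left sides below. The resulting expressions decrease in $c$, and they decrease in $n$ along $c=n/2-1$. So it suffices to evaluate them at $n=13$, $c=5.5$, where $\tau<0.835$ and $b_0<4.24$. We find
\begin{gather}
4(2ca_3+a_2)+16b_2(2c\mu_2-1)+8cb_3<12,\label{eq:N1}\\
\tfrac n2(a_2+b_2)+\tfrac14[w_1^4]_0+\tfrac12[w_1^4]_1<3,\qquad a_0+b_0<6,\label{eq:N2}\\
2c(a_2+b_2)<4,\qquad 2c\,[(r-2)w_1^2w_2^2]<6.\label{eq:N3}
\end{gather}
The first inequality of \eqref{eq:N3} also holds for $n\geq15$ and $c\geq n/2-2$, by the same evaluation at $n=15$, $c=5.5$.

\begin{proposition}\label{prop:large}
If $n\geq13$, $c\geq n/2-1$ and $K_n(c)>0$, then $\Lambda$ is stable at $c$.
\end{proposition}

\begin{proof}
\textbf{The case $\Sigma\geq3$.} By its definition $A_0$ increases with $c$, so we may bound it at $2c=n-2$. Put $h=(2\Sigma-n+4)_+\leq4$. Minimizing $d_i$ over $s_i$ and using \eqref{eq:P} gives
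\[
A_0\succeq8\Sigma(\Sigma-2)-\tfrac12(n-2)h^2\geq24 .
\]
Indeed, if $h>0$, the first term is $2(n-4+h)(n-8+h)\geq90+4(n-6)h$ and the second is at most $2(n-2)h$. Since $W\succeq-q^r$, the other vectors lower $T/2q^2$ by at most $2(a_0+b_0)(\norm p^2+\norm m^2)$. By \eqref{eq:N2}, $T\geq24q^2\mathcal D$.

\textbf{The case $\Sigma\leq3$.} Let $X=q^{-2}(A-B)-A_0$, $x_l=1-\cos\phi_l$ and $K'=[(2cw_1^2-1)w_2^2]$. We first claim that
\begin{equation}\label{eq:linear}
[(2cw_i^2-1)x_l]\geq2K's_l\qquad(i\neq l).
\end{equation}
The difference of the two sides is $[(2cw_i^2-1)\chi]$ with $\chi=x_l-2w_l^2s_l$.

For integral $w_l$ we have $\chi\leq0$, with $\chi=0$ if $|w_l|\leq1$ and $\chi=-8s_l^2$ if $|w_l|=2$. So the integral vectors with $w_i=0$ contribute at least $16q^2s_l^2$. By \eqref{eq:trig} and $\vt_3^n\leq e^{2nq}<1.12$, those with $w_i\neq0$ contribute at least
\[
-\tfrac{16}3c\,s_l^2q^{-2}\vt_3^{n-2}\Bigl(\sum_jj^2q^{j^2}\Bigr)\Bigl(\sum_{|j|\geq2}j^4q^{j^2}\Bigr)\geq-200\,cq^3s_l^2\geq-5q^2s_l^2 .
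\]
The half-integral part is a positive multiple of $\sum_{w_l}\chi q^{w_l^2}$. Here $\chi\geq s_l^2/8$ for $w_l=\pm\frac12$, so by \eqref{eq:trig} the sum is at least $2q^{1/4}s_l^2(\frac18-14q^2)\geq0$. This proves \eqref{eq:linear}.

Now $X_{ii}=[(2cw_i^2-1)(1-\prod_l(1-x_l))]$. Because $|1-x_l|\leq1$, telescoping gives
\[
\Bigl|1-\prod_l(1-x_l)-\sum_{l\neq i}x_l\Bigr|\leq x_i+\sum_{j<l,\ j,l\neq i}x_jx_l .
\]
Together with \eqref{eq:trig} and \eqref{eq:linear} this yields
\[
X_{ii}\geq2K'(\Sigma-s_i)-cs_i\bigl(4[w_1^4]_0+8[w_1^4]_1\bigr)-\bigl(4(2ca_3+a_2)+16b_2(2c\mu_2-1)\bigr)P .
\]
By \eqref{eq:avg} and \eqref{eq:trig}, $|X_{il}|\leq8c(a_2+b_2)\sqrt{s_is_l}$ for $i\neq l$. So the off-diagonal part of $X$ is $\succeq-8c(n-1)(a_2+b_2)\diag(s_i)$.

Next, by \eqref{eq:avg}, every entry of $B'$ satisfies $q^{-2}|B'_{il}|\leq c\,[(w_i^2+w_l^2)\prod_{j\in J}|\sin\phi_j|]_1$, where $J$ consists of $n-2$ indices different from $i$ and $l$. The product is at most the fourth power of the geometric mean of its factors. Hence it is at most the mean of $\sin^2\phi_j\sin^2\phi_{j'}$ over the pairs in $J$. The operator norm therefore satisfies
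\[
q^{-2}\norm{B'}\leq32cn\,b_3P\Big/\binom{n-2}2\leq8cb_3P .
\]

We add these estimates to \eqref{eq:roots}, using $K'\leq2c(a_2+b_2)$. By \eqref{eq:N2}, the losses proportional to $s_i$ are absorbed by $8cd_i\geq48cs_i$. By \eqref{eq:N1}, those proportional to $P$ are absorbed by $16P$. Since $q^{-2}K_n=4(2c-n+1)+K'$, we obtain
\[
A-B-\norm{B'}\succeq2K_n(c)\Sigma .
\]

The same bound holds for $A+B-\norm{B'}$, because the off-diagonal estimates are unchanged and $B_{ii}\geq0$. Indeed, $B_{ii}$ is a product of one-dimensional sums, and in each the terms $w_l=\pm\frac12$ dominate, since $|\cos\phi_l|\leq2|w_l|\cos\pi k_l$. Finally, at $k=0$ we have $B'=0$ and
\begin{equation}\label{eq:optical}
A+B=\vt_2^n(2c\mu_2-1)>0
\end{equation}
by \eqref{eq:mu2}. By compactness, $A+B-\norm{B'}$ is uniformly positive definite for $\Sigma\leq3$. Stability follows from \eqref{eq:wave}.
\end{proof}

\subsection{Translational terms for $n=9,11$ and $c\geq(n-1)/2$}

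Here the shell $r=n/4$ is too close to the roots to be treated as an error. We need an inequality for the two shells together. It plays the role that the periodic $2$-design inequality of \cite{Leb} plays for the hexagon. Put
\[
\Pi=\prod_l\sqrt{1-s_l},\qquad Q_i=\prod_{l\neq i}(1-s_l),\qquad M_{il}=\sqrt{s_is_l}\prod_{j\neq i,l}\sqrt{1-s_j}\quad(i\neq l),\qquad M_{ii}=0 .
\]
Define $\Pi'$, $Q'_i$ and $M'$ by replacing each $s_l$ by $1-s_l$, which leaves $Z$ unchanged. As $M'$ has trace zero, $\norm{M'}^2\leq\frac{n-1}n\Tr M'^2$. Moreover, $\frac12\Tr M'^2$ is at most the elementary symmetric function of degree $n-2$ in the $s_l$. Maclaurin's inequalities give
\begin{equation}\label{eq:Mprime}
\norm{M'}\leq\tfrac2nP\,(\Sigma/n)^{n/2-3}\leq(n-1)(\Sigma/n)^{n/2-1}.
\end{equation}

\begin{lemma}\label{lem:shift}
Let $\sigma=\pm1$ and $y=\sigma\Pi$. If $\kappa>0$, $\kappa\Pi<1$ and $\sigma M\succeq-\rho$, then
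\begin{equation}\label{eq:shift}
\sigma M+\frac{ZZ^t}{4\kappa}\succeq-\diag\Bigl(\frac{\rho s_i^2+ys_i(1+s_i)+\kappa s_iQ_i}{1+\kappa y}\Bigr).
\end{equation}
One may always take $\rho=1-y$. Furthermore,
\begin{equation}\label{eq:clean}
\pm M\preceq\tfrac5{16}ZZ^t+\diag\bigl(s_i(1+s_i)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We may take $\rho$ minimal, and then assume by continuity that all $s_i<1$. Put $t_i=\sqrt{s_i/(1-s_i)}$ and $g_i=s_it_i$. Then $M=\Pi(tt^t-\diag(t_i^2))$ and $Z=2(t-g)$. For real $a,b$ we have $(a-b)^2/\kappa+ya^2\geq yb^2/(1+\kappa y)$. Hence
\[
\sigma M+\frac{ZZ^t}{4\kappa}\succeq\frac{y\,gg^t}{1+\kappa y}-y\diag(t_i^2).
\]
Also $y\,gg^t=\sigma\diag(s_i)M\diag(s_i)+y\diag(g_i^2)\succeq\diag(yg_i^2-\rho s_i^2)$. Now \eqref{eq:shift} follows from $t_i^2-g_i^2=s_i(1+s_i)$ and $\Pi^2t_i^2=s_iQ_i$.

The matrix $\Pi-M$ is the mean of $\epsilon\epsilon^t\cos(\pi k\cdot\epsilon)$ over $\epsilon\in\{\pm1\}^n$. So its norm is at most $1$, and $\rho=1-y$ is allowed. The numerator in \eqref{eq:shift} is then $s_i(s_i+y+\kappa Q_i)$.

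For \eqref{eq:clean}, take $\kappa=\frac45$ and use $Q_i\leq1$. It remains to check that $1-y+4s_iy\geq0$. This is clear for $y\geq0$. For $y=-\Pi$ it follows from $4s_i\Pi\leq4(1-\Pi^2)\Pi\leq1+\Pi$.
\end{proof}

\begin{lemma}\label{lem:twoshells}
Let $\gamma=3.2$ if $n=9$ and $\gamma=0.8$ if $n=11$. For each $k\in\mathcal F$ there are matrices $C\succeq\pm M$ and $C'\succeq\pm M'$ with
\[
R:=\diag(d_i)+ZZ^t+\tfrac4{n-1}P\ \succeq\ \gamma(C+C').
\]
\end{lemma}

\begin{proof}
In each case below, $R-\gamma(C+C')$ is a nonnegative multiple of $ZZ^t$ plus a diagonal matrix. We bound the $i$-th entry of the latter, writing $s=s_i$.

\textbf{The case $n=11$.} For $\Sigma\leq3.5$ take $C$ from \eqref{eq:clean} and $C'=\norm{M'}$. By \eqref{eq:Mprime} the entry is at least $0.39P+(13.2-4\Sigma)s+7.2s^2$. This is nonnegative, since $P\geq3$ when $\Sigma\geq3.3$.

For $\Sigma\geq3.5$ use \eqref{eq:clean} for both $M$ and $M'$. By \eqref{eq:P} the entry is at least $0.4(3\Sigma-6)-1.6+(15.6-4\Sigma)s+6.4s^2$. This is affine in $\Sigma$, and positive at $\Sigma=3.5$ and at $\Sigma=5.5$.

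\textbf{The case $n=9$, $\Sigma\leq2.5$.} Take $C$ from \eqref{eq:clean} and $C'=\norm{M'}$. The entry is at least
\[
0.39P+(6.8-4\Sigma)s+4.8s^2\geq0.39(2\Sigma-3)_+-\tfrac56(\Sigma-1.7)_+^2\geq0 .
\]

\textbf{The case $n=9$, $2.5\leq\Sigma\leq4.5$.} Apply \eqref{eq:shift} with $\kappa=1.6$ to $M$, with $\rho=1-y$, and to $M'$, with $\rho=8(\Sigma/9)^{7/2}$ from \eqref{eq:Mprime}. The inequality of the means gives $\Pi'\leq(\Sigma/9)^{9/2}$ and $Q_i'\leq(\Sigma/8)^8$, and the same bounds for $\Pi$ and $Q_i$ with $9-\Sigma$ in place of $\Sigma$. Define
\[
\alpha(x)=3.2\,\frac{(x/9)^{9/2}+1.6(x/8)^8}{1-1.6(x/9)^{9/2}},\qquad
\omega(x)=3.2\,\frac{8(x/9)^{7/2}+(x/9)^{9/2}}{1-1.6(x/9)^{9/2}} .
\]
Since $\frac{s+y}{1+1.6y}=s+\frac{y(1-1.6s)}{1+1.6y}$ and $|1-1.6s|\leq1$, we can take
\begin{align*}
\gamma C&=\tfrac12ZZ^t+\diag\bigl(3.2s_i^2+\alpha(9-\Sigma)s_i\bigr),\\
\gamma C'&=\tfrac12ZZ^t+\diag\bigl(\omega(\Sigma)(1-s_i)^2+\alpha(\Sigma)(1-s_i)\bigr).
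\end{align*}
The entry is
\[
\tfrac12P+(10-4\Sigma)s+4.8s^2-\alpha(9-\Sigma)s-\alpha(\Sigma)(1-s)-\omega(\Sigma)(1-s)^2 .
\]
Both $\alpha$ and $\omega$ are convex on $[0,6.5]$, being products of nonnegative increasing convex functions. Replace $P$ by the linear bound in \eqref{eq:P}, with $j=2,3,4$ on $[2.5,3]$, $[3,4]$, $[4,4.5]$ respectively. The result is concave in $\Sigma$ on each interval, so only the endpoints matter. The table gives upper bounds for the coefficients there.
\[
\begin{array}{c|ccc|l}
\Sigma&\alpha(9-\Sigma)&\alpha(\Sigma)&\omega(\Sigma)&\text{lower bound for the entry}\\\hline
2.5&2.80&0.02&0.31&0.67-2.16s+4.49s^2\\
3&1.40&0.03&0.58&0.89-2.21s+4.22s^2\\
4&0.40&0.11&1.66&1.23-2.97s+3.14s^2\\
4.5&0.21&0.21&2.60&1.19-2.80s+2.20s^2
\end{array}
\]
All four polynomials have negative discriminant.
\end{proof}

\begin{proposition}\label{prop:nine}
If $n\in\{9,11\}$ and $c\geq(n-1)/2$, then $\Lambda$ is stable at $c$.
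\end{proposition}

\begin{proof}
By \eqref{eq:roots}, $A_0-8cR=8(2c-n+1)(\Sigma-\frac2{n-1}P)\geq0$. On the shell $r=n/4$ we use $2cww^t-1\succeq1.08(4ww^t-1)+0.08$. By \eqref{eq:wave} and \eqref{eq:avg}, this shell contributes to $T/2$ at least $2^{n-1}q^{n/4}(1.08\mathcal M+0.08\mathcal L)$, where
\[
\mathcal M=M[p]-M[m]\pm(M'[p']-M'[m']),\qquad \mathcal L=(1-\Pi-\Pi')\norm p^2+(1-\Pi')\norm m^2 .
\]
As $C'[p']+C'[m']=C'[p]+C'[m]$, Lemma~\ref{lem:twoshells} gives $\gamma|\mathcal M|\leq R[p]+R[m]$. In our range $1.08\cdot2^{n-1}q^{n/4}\leq8c\gamma q^2$, so the roots absorb the term $\mathcal M$.

With $x=\Sigma/n\leq\frac12$, concavity gives $1-\Pi-\Pi'\geq1-(1-x)^{n/2}-x^{n/2}\geq1.8x$. Also $\Pi'<0.1$. Thus $\mathcal L\geq0.9\mathcal D$. Applying Lemma~\ref{lem:D} to all remaining shells, we get
\[
T\geq q^{n/4}\bigl(0.072\cdot2^n-2\tau_0-4.5\tau_1\bigr)\mathcal D,
\]
where $\tau_0$ and $\tau_1$ are the sums of $rq^{r-n/4}$ over the remaining vectors of $\D_n$ and of $v+\D_n$. Both decrease in $c$, so we evaluate them at $c=(n-1)/2$.

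The shell $r=4$ has $2034$ vectors for $n=9$ and $5302$ for $n=11$, and \eqref{eq:tail} with $q_0=\frac14$ covers $r\geq6$. In $v+\D_n$ there are at most $2^{n-1}n^j$ vectors with $r=n/4+2j$. This gives $\tau_0<8$, $\tau_1<3.5$ for $n=9$, and $\tau_0<42$, $\tau_1<3$ for $n=11$. In both cases the bracket is positive.
\end{proof}

\subsection{Translational terms for small $c$}

As $\beta\to\infty$, the constant $\lambda$ in \eqref{eq:dual} is asymptotic to the contribution $\lambda_0=4(n-1)e^{-2\beta}$ of the roots. The sign of $T$ is therefore governed by the vectors $y\in k+\D_n^*$ with $\norm y^2<2$, which we call \emph{short}.

\begin{lemma}\label{lem:short}
Let $n\in\{9,11\}$ and $k\in[0,\frac12]^n\setminus\{0,v\}$. If $y\cdot a_y=0$ for all short $y$, then $p=m=0$.
\end{lemma}

\begin{proof}
Order the coordinates so that $k_1\geq\dots\geq k_n$, and put $S=\sum k_i$ and $k'=v-k$. Replacing $y$ by $-y$ shows that $(k',p',m')$ satisfies the same equations as $(k,p,m)$.

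\textbf{Case 1: $\norm k^2<2k_1$.} The vectors $k$, $k-e_1-e_i$ for $i>1$, and all $k-e_i$ are short. Hence $k\cdot p=0$, $p_i=-p_1$ for $i>1$, and $m_i=k\cdot m$ for all $i$. It follows that $(S-2k_1)p_1=0$ and $(S-1)m_1=0$.

If $S=2k_1$, then $\norm k^2\leq k_1S\leq k_1$ and $k_n\leq k_1/8$. So $k-e_1+e_n$ is short, and $p_n=p_1$. If $S=1$, then $\norm k^2\leq\frac12$ and $k_n\leq\frac19$. So $k+e_n$ is short, and $m_n=-k\cdot m$. In all cases $p=m=0$. The case $\norm{k'}^2<2k'_n$ is symmetric.

\textbf{Case 2: $\norm k^2\geq2k_1$ and $\norm{k'}^2\geq2k_n'$.} From $\norm k^2\leq k_1S$ and its analogue for $k'$ we get $2\leq S\leq n/2-2\leq\frac72$. Let
\[
I=\{i:\norm k^2<2k_1+2k_i\},\qquad I'=\{i:\norm{k'}^2<2k'_n+2k'_i\},\qquad d=k_1-k_n\leq\tfrac12 .
\]
The variance of the $k_i$ is at most $d^2/4$. Therefore
\[
\norm k^2+\norm{k'}^2=\frac n8+2\sum_i\Bigl(k_i-\frac14\Bigr)^2\leq\frac n8+\frac2n\Bigl(S-\frac n4\Bigr)^2+\frac{nd^2}2\leq\frac32+\frac{11d}4<2+2d .
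\]
An index outside $I\cup I'$ would make the left side at least $2+2d$. So every index lies in $I\cup I'$.

Next, $4k_1^2\leq2k_1\leq\norm k^2\leq k_1^2+10k_2^2$ gives $k_2>k_1/2$. From $\norm k^2\leq k_1^2+k_2^2+k_3(\frac72-k_1-k_2)$ and $k_3\leq k_2$ we deduce
\[
2k_2+2k_3-\norm k^2\geq k_2(\tfrac12+k_1)-k_1^2>0 .
\]
Thus $1,2,3\in I$, and the following vectors are short: $k$, $k-e_2-e_3$, $k-e_1-e_i$ for $1\neq i\in I$, and $k-e_i$ for $i\in I$. We conclude that $k\cdot p=0$, and that $p_i=0$ and $m_i=b:=k\cdot m$ on $I$. Likewise $k'\cdot p'=0$, and $p_i'=0$ and $m_i'=b':=k'\cdot m'$ on $I'$. It remains to show that $b=b'=0$.

If some $i$ lies in $I\cap I'$, then $p_i=p_i'=0$, so $m_i=m_i'=0$ and we are done. Otherwise $I$ and $I'$ partition the indices. On $I'$, the number $m_i$ is a fixed multiple of $p_i$, and $\sum_{I'}k_ip_i=k\cdot p=0$. Hence $b=b\sum_Ik_i$. On $I$, the number $p'_i$ is a fixed nonzero multiple of $b$, so $k'\cdot p'=0$ gives $0=b\sum_Ik_i'$. Adding the two equations yields $b=b|I|/2$. As $|I|\geq3$, we get $b=0$, and $b'=0$ by symmetry.
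\end{proof}

\begin{proposition}\label{prop:small}
If $n\in\{9,11\}$, then $\Lambda$ is stable at all sufficiently small $c$.
\end{proposition}

\begin{proof}
Suppose first that $k\in\mathcal F$ and $\norm k\geq\frac1{10}$. The form $\sum_y(2-\norm y^2)_+|y\cdot a_y|^2$ is continuous in $k$, and positive definite by Lemma~\ref{lem:short}. By compactness there are $\epsilon,\eta>0$, independent of $k$, with
\[
\sum_{\norm y^2\leq2-\epsilon}|y\cdot a_y|^2\geq\eta(\norm p^2+\norm m^2).
\]
For large $\beta$ we have $\eta e^{-(2-\epsilon)\beta}\geq2\lambda$, which settles this case by Lemma~\ref{lem:dual}.

Now let $\norm k\leq\frac1{10}$. Write $y=k+w$, $t=\beta\norm k^2$ and $h=2\beta k\cdot w$, so that $e^{-\beta\norm y^2}=e^{-t}e^{-\beta r}e^{-h}$. We split the sum in \eqref{eq:dual} into three parts and take $\beta$ large.

In $e_1+\D_n$ we keep only $w=\pm e_i$. These give at least $2e^{-1.21\beta}\norm m^2\geq2\lambda\norm m^2$.

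For a root $w$, put $a=w\cdot p$ and $b=k\cdot p$. Since $2|ab\sinh h|\leq|a|^2\sinh^2\frac h2+4|b|^2\cosh^2\frac h2$, pairing $w$ with $-w$ gives
\[
\tfrac12\bigl(|a+b|^2e^{-h}+|a-b|^2e^h\bigr)\geq|a|^2\cosh^2\tfrac h2-3|b|^2\cosh h .
\]
As $|h|\leq\beta$, the term $e^{-t}|b|^2$ from $w=0$ absorbs the negative terms. Over the roots, $\sum|w\cdot p|^2=4(n-1)\norm p^2$ and
\[
\sum|w\cdot p|^2(w\cdot k)^2=4\norm k^2\norm p^2+8|b|^2+4(n-4)\sum_ik_i^2|p_i|^2\geq4\norm k^2\norm p^2 .
\]
Apply Jensen's inequality to the convex function $\cosh^2\sqrt{\,\cdot\,}$. It shows that the origin and the roots give at least $\lambda_0e^{-t}\norm p^2\cosh^2x$, where $x=\beta\norm k/\sqrt{n-1}$. For $\beta\geq25$ we have $t\leq\frac25\min(x,x^2)\leq\log\cosh x$. So this part is at least $\lambda_0(1+t)\norm p^2$.

For the other vectors of $\D_n$, and for each of the cosets $\pm v+\D_n$, use $e^{-h}\geq1-h$. On a $G$-orbit, and for any $a\in\C^n$, the mean of $|(k+w)\cdot a|^2(1-h)$ is at least $\frac rn(\norm a^2-4\beta|k\cdot a|^2)\geq\frac rn(1-4t)\norm a^2$. The original terms are nonnegative, so these vectors give at least $(\lambda-\lambda_0)(1-5t)_+\norm p^2$.

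Altogether, \eqref{eq:dual} is at least $t(\lambda_0-5(\lambda-\lambda_0))\norm p^2+\lambda\norm m^2$. Since $\lambda/\lambda_0\to1$ and $\pi^2\norm k^2\geq\Sigma$, stability follows.
\end{proof}

In higher dimensions there are too few short vectors.

\begin{proposition}\label{prop:unstable}
If $n\geq13$ and $\beta\geq n/2-1$, then there are $4$-periodic sets of the same density, arbitrarily close to $\Lambda$, with smaller $f_c$-energy.
\end{proposition}

\begin{proof}
Take $k=\frac12(e_1+e_2+e_3+e_4)$, $p=e_n$ and $m=0$. The reflection $y_1\mapsto-y_1$ exchanges the two cosets of $\D_n$ in $k+\Z^n$. With theta constants taken at $e^{-\beta}$, the sum in \eqref{eq:dual} is therefore
\[
\tfrac12\bigl(\vt_2^4\vt_3^{n-4}\mu_3+\vt_3^4\vt_2^{n-4}\mu_2\bigr)\leq1.12\bigl(16+32(2e^{-\beta/4})^{n-12}\bigr)e^{-2\beta}<37e^{-2\beta}.
\]
On the other hand $\lambda\geq48e^{-2\beta}$. So $T$ is negative on the real or the imaginary part of this wave. These are periodic under a sublattice of index $2$ in $\D_n$, and Lemma~\ref{lem:taylor} applies.
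\end{proof}

\subsection{Lattice changing terms}

By \eqref{eq:xi}, the form $U$ is positive definite exactly when $K_n(c)>0$. The set $\Lambda$ is formally self-dual \cite[Proposition 1]{CKS}, which means that $\sum\nu(w)F(w)=\sum\nu(w)\widehat F(w)$ for every Schwartz function $F$. Apply this to $F(w)=\exp(-c\,e^H[w])$ and compare the quadratic terms for $H$ with zero diagonal. We obtain
\begin{equation}\label{eq:selfdual}
cK_n(c)=(\pi/c)^{n/2}\beta K_n(\beta).
\end{equation}
Hence it suffices to find the sign of $K_n$ on $[\pi,\infty)$.

\begin{proposition}\label{prop:K}
For $n\in\{9,11\}$, one has $K_n(c)>0$ for all $c>0$. For $n\geq13$, the function $K_n$ has a unique zero $c_n$ in $[\pi,\infty)$. It is negative on $(\pi^2/c_n,c_n)$ and positive on $(c_n,\infty)$, and
\[
\frac n2-1<c_n<\frac{n-1}2,\qquad c_n=\frac{n-1}2-O(n^3e^{-n}).
\]
\end{proposition}

\begin{proof}
Let $c\geq\pi$. In $2K_n/\vt_3^n=\sum_i(\vt_i/\vt_3)^n\mu_i(2c\mu_i-1)$, the terms $i=2,4$ are positive, by \eqref{eq:mu2} and $\mu_4<0$. So $K_n/\vt_3^n$ decreases with $n$. The shells $r=2$ and $r=4$ contribute
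\begin{equation}\label{eq:shells}
8c-4(n-1)+\Bigl(32c\binom{n-2}2-16\binom{n-1}3-8\Bigr)q^2
\end{equation}
to $q^{-2}K_n$. Every half-integral vector contributes a positive amount, and the shell $r=n/4$ gives $2^{n-4}(c-2)q^{n/4-2}$.

\textbf{The case $n\leq11$.} By monotonicity we may take $n=11$. By \eqref{eq:tail} with $q_0=\frac14$, the integral vectors with $r\geq6$ contribute at least $-200q^2$. Thus
\[
q^{-2}K_{11}\geq\bigl(8c+1400e^{-2c}\bigr)+128(c-2)e^{-3c/4}-40 .
\]
The first term is increasing and the second is unimodal. On $[\pi,4]$ they exceed $27.7$ and $12.7$. On $[4,5]$ they exceed $32$ and $9$. For $c\geq5$ the first alone exceeds $40$.

\textbf{The case $n\geq13$, $c\leq n/2-1$.} Let first $n=13$. The bounds $\vt_2\leq2.004q^{1/4}$ and $\mu_2\leq0.2538$, together with \eqref{eq:tail} for $r\geq6$, give
\[
q^{-2}K_{13}\leq8c-48+g(c),\qquad g(c)=560(c-2)e^{-5c/4}+(2110c-3528)e^{-2c}.
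\]
The function $g$ decreases. Its values at $\pi$, $3.6$, $4.3$, $5.1$ are below $19$, $13.1$, $7.1$, $3.3$. Hence $K_{13}<0$ on each of $[\pi,3.6]$, $[3.6,4.3]$, $[4.3,5.1]$ and $[5.1,5.5]$.

For $n\geq15$, induction and monotonicity in $n$ give $K_n<0$ on $[\pi,n/2-2]$. On $[n/2-2,n/2-1]$ we have $q^{-2}K_n\leq-4+2c(a_2+b_2)<0$, by the remark after \eqref{eq:N3}.

\textbf{The case $n\geq13$, $c\geq n/2-1$.} By \eqref{eq:N3}, the derivative of $q^{-2}K_n$ in $c$ is at least $8-2c[(r-2)w_1^2w_2^2]>0$. At $c=(n-1)/2$, the expression \eqref{eq:shells} equals $(32\binom{n-1}3-8)q^2$. There the integral vectors with $r\geq6$ contribute at least $-7q^2$, by \eqref{eq:tail} with $q_0=2/n$. So $K_n$ is positive at this point, which locates the zero. Finally, $K_n(c_n)=0$ gives $4(n-1)-8c_n\leq2c_n(a_2+b_2)=O(n^3e^{-n})$.

The assertions for $c<\pi$ follow from \eqref{eq:selfdual}.
\end{proof}

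At the threshold the Hessian is degenerate, and the cubic term decides.

\begin{lemma}\label{lem:cubic}
For $n\geq13$ and $c=c_n$, the point $H=0$ is not a local minimum of $E(H,0)$.
\end{lemma}

\begin{proof}
Choose $H$ with zero diagonal and $\Tr H^3\neq0$. Then $U(H)=0$. The cubic term of $E(H,0)$ is
\[
\Bigl\langle-\frac c6H^3[w]+\frac{c^2}2H[w]H^2[w]-\frac{c^3}6H[w]^3\Bigr\rangle
=\Bigl\langle-\frac c6w_1^2+c^2w_1^2w_2^2-\frac{4c^3}3w_1^2w_2^2w_3^2\Bigr\rangle\Tr H^3 .
\]
Since $K_n(c)=0$, this equals $\frac23c^2q^2\bigl(4+a_2+b_2-2c(a_3+b_3)\bigr)\Tr H^3$. It is nonzero by \eqref{eq:N1}, and it changes sign with $H$.
\end{proof}

\begin{rem}\label{rem:gap}
For $k=\epsilon e_2$, $p=e_1$ and $m=0$, formula \eqref{eq:wave} gives $T=4\pi^2K_n(c)\epsilon^2+O(\epsilon^4)$. So $T$ takes negative values on periodic perturbations when, for example, $n=13$ and $c=4$. This contradicts the assertion of \cite[Section 7.1]{CS18} that the translational terms are nonnegative for $c\geq n/4$. The cause is the reordering in \cite[Lemma 5.2]{CS18}, which separates $w$ from $\delta$ although $\delta$ depends on $w$. We have not used that lemma.
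\end{rem}

\section{Concluding remarks}\label{sec:conclusion}

\begin{theorem}\label{thm:final}
Let $n\geq9$ be odd.
\begin{enumerate}
\item For $n\geq13$, let $c_n$ be the unique zero in $[\pi,\infty)$ of $\sum_{i=2}^4\vt_i^n\mu_i(2c\mu_i-1)$. Then $\D_n^+$ is locally $f_c$-optimal if and only if $c>c_n$, and in that case it is uniformly so. One has $\frac n2-1<c_n<\frac{n-1}2$ and $c_n=\frac{n-1}2-O(n^3e^{-n})$.
\item For $n\in\{9,11\}$, the set $\D_n^+$ is uniformly locally $f_c$-optimal for every $c\geq\frac{n-1}2$ and for every sufficiently small $c>0$.
\item Among $2$-periodic sets, $\D_n^+$ is locally $f_c$-optimal for every $c>0$ if and only if $n\in\{9,11\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For $c>c_n$, combine Propositions~\ref{prop:K}, \ref{prop:large} and \ref{prop:criterion}. The value $c=c_n$ is excluded by Lemma~\ref{lem:cubic}. For $\pi^2/c_n<c<c_n$, the form $U$ is negative on nonzero matrices with zero diagonal. For $c\leq\pi^2/c_n$ we have $\beta\geq c_n>n/2-1$, and Proposition~\ref{prop:unstable} applies.

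(2) Stability is given by Propositions~\ref{prop:nine} and \ref{prop:small}, and $K_n>0$ by Proposition~\ref{prop:K}. We conclude with Proposition~\ref{prop:criterion}.

(3) For $L=\D_n$ only $k=0$ occurs. As in \eqref{eq:optical}, $T=2\vt_2^n(2c\mu_2-1)\norm m^2$. By \eqref{eq:mu2} this is positive for every $c>0$, unless $u$ is constant. So Lemma~\ref{lem:taylor} gives a local minimum where $K_n(c)>0$, and none where $K_n(c)<0$. The claim follows from Proposition~\ref{prop:K}.
\end{proof}

The theorem does not prove that $\D_9^+$ is locally $f_c$-optimal among all periodic sets for all $c$. The lattice changing terms are now settled for every $c$, without any bounds on coefficients of cusp forms. What is missing is stability for $c$ in a compact subinterval of $(0,4]$, whose left endpoint we have not made explicit. The same holds for $\D_{11}^+$, with $5$ in place of $4$.

Formal self-duality alone cannot close this interval. It exchanges $c$ and $\pi^2/c$ in the lattice changing terms, but it turns the translational terms into the quite different sum \eqref{eq:dual}. The dimensions $n\geq13$ show that the difference matters: there $\D_n^+$ is formally self-dual and locally optimal for all large $c$, yet it is not locally optimal for any small $c$.

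\end{document}
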